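\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Stability and hyperstability for bounded degree trees\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a large bounded degree tree. Pokrovskiy proved a stability theorem for $T$-free graphs with a vertex cover of order $O(|T|)$: if the average degree is close to $|T|$, then the graph contains an almost-complete graph of order about $|T|$, or an almost-complete bipartite graph with one part of order about $|T|/2$ and the other much larger.

We give a short proof of this theorem whose only outside ingredient is the K\H{o}v\'ari-S\'os-Tur\'an Theorem. It rests on one greedy embedding lemma. The same lemma gives a short proof, from scratch, of Pokrovskiy's hyperstability theorem with the optimal cover size $(1+o(1))|T|$.
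\end{abstract}

\section{Introduction}
The usual way of finding a large tree in a dense graph is to apply Szemer\'edi's Regularity Lemma, locate a suitable matching in the reduced graph, and distribute the tree over this matching. Much of this method was developed with the following problem in mind.

\begin{conjecture}[Erd\H{o}s, S\'os, see \cite{erdos}]\label{conj:ES}
An $n$-vertex graph with more than $(k-2)n/2$ edges contains all $k$-vertex trees.
\end{conjecture}

Two constructions are relevant here. A disjoint union of copies of $K_{k-1}$ attains the bound and contains no $k$-vertex tree. If both colour classes of $T$ have order $k/2$, then $K_{k/2-1,N}$ is also $T$-free, and its average degree tends to $k-2$ as $N$ grows.

Ajtai, Koml\'os, Simonovits, and Szemer\'edi announced a proof of the conjecture for large $k$ in the 1990s. For dense host graphs, approximate versions were proved in \cite{rozhon, BPS2, DPRS}, and exact ones by Besomi, Pavez-Sign\'e, and Stein~\cite{BPS2} (for bounded degree trees) and by Reed and Stein~\cite{ReedStein}. Pokrovskiy~\cite{hyper, notes} settled the case of large bounded degree trees in arbitrary host graphs. In 2026 the whole conjecture was proved by GPT-6 Astra (see~\cite{AB}). Riordan and Scott~\cite{RiordanScott} simplified that proof and determined the $T$-free graphs of average degree exactly $k-2$.

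Our subject is the structure of $T$-free graphs whose average degree may fall short of $k$ by an amount linear in $k$. The main purpose of this paper is to give a simple proof of the following theorem, which finds an approximate copy of one of the two constructions. In a bipartite graph, $\delta(X)$ denotes the least degree of a vertex in the part $X$.

\begin{theorem}[Stability theorem; Pokrovskiy, {\cite[Theorem 1.4]{notes}}]\label{thm:stability}
Let $\Delta^{-1},\alpha\gg\eps\gg k^{-1}$, and let $T$ be a $k$-vertex tree with $\Delta(T)\le\Delta$. Suppose that $G$ is a $T$-free $n$-vertex graph with $e(G)\ge(1-\eps)kn/2$ which has a vertex cover of order at most $10k$. Then $G$ has a subgraph $H$ of one of the following kinds.
\begin{enumerate}[(i)]
\item $|H|\le(1+\alpha)k$ and $\delta(H)\ge(1-\alpha)k$.
\item $H$ is bipartite, and its parts $X,Y$ satisfy $|X|\le(1+\alpha)k/2$, $|Y|\ge6k$, $\delta(X)\ge(1-\alpha)|Y|$, and $\delta(Y)\ge(1-\alpha)k/2$.
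\end{enumerate}
\end{theorem}

Small covers matter because of Pokrovskiy's hyperstability theorem. This was proved in~\cite{hyper} with covers of order $3k$, and then sharpened in~\cite{notes}. Our method proves the sharp form directly.

\begin{theorem}[Optimal hyperstability; Pokrovskiy, {\cite[Theorem 1.7]{notes}}]\label{thm:hyper}
Let $\Delta^{-1},\eps\gg k^{-1}$, and let $T$ be a $k$-vertex tree with $\Delta(T)\le\Delta$. From any $T$-free $n$-vertex graph $G$ one can delete at most $\eps kn$ edges so that every component of the remaining graph has a vertex cover of order at most $(1+\eps)k$.
\end{theorem}

In~\cite{notes} the tree is measured by its number of edges, it is assumed that $e(G)\ge\eps e(T)n$, and $\eps e(G)$ edges are deleted. That version follows by using $\eps^2/2$ in place of $\eps$. As in~\cite{hyper}, one can apply Theorem~\ref{thm:hyper} and pass to a component of largest average degree to see that Theorem~\ref{thm:stability} remains true without the cover.

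As far as we know, the original proofs of these theorems are the only ones. The proof of Theorem~\ref{thm:stability} in~\cite{notes} uses a decomposition of graphs with small covers, the Regularity Lemma, fractional matching duality, and the tree embedding results of~\cite{BPS1}. The proof of Theorem~\ref{thm:hyper} uses all of these, a theorem on regular subgraphs, and the main theorem of~\cite{hyper}. The latter has a long proof of its own, based on a ``clumping'' process. Christoph, M\"uyesser, and Wigderson~\cite{CMW} have since extracted a general structure theorem from it, following the same argument, and deduced hyperstability for long cycles.

We use none of these results, nor the solution of Conjecture~\ref{conj:ES}. Instead we cut $T$ into pieces of constant size and put them greedily into complete bipartite graphs of constant size. The obstacle to such a process is that the vertices already used may cut it off from the unused part of $G$. We avoid this by reserving slightly too much room for each piece, and postponing the choice of its exact position. Later pieces can then travel through the reserved vertices. This gives Lemma~\ref{lem:embedding}. For Theorem~\ref{thm:stability} we steer the process towards vertices of low degree and count edges. For Theorem~\ref{thm:hyper} no steering is needed. The two extremal case analyses of~\cite{notes} do not use regularity, and we do not revisit them.

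Several ingredients come from earlier work. Cutting a tree into small pieces, and spending the first few levels of each on travelling to a place with free room, is how trees are embedded into reduced graphs in~\cite{BPS1}. Complete bipartite graphs have been used in place of regular pairs by Levitt, S\'ark\"ozy, and Szemer\'edi~\cite{LSS}; see also~\cite{CLNS} for a regularity-free embedding of spanning trees. Obtaining connectivity from a minimal subgraph with many edges goes back to Mader~\cite{mader}. Section~\ref{sec:hyper} starts, as do \cite{HKPSSS} and \cite{hyper}, by splitting the graph into dense spots and a remainder containing none.

\section{Preliminary lemmas}
Throughout, $T$ is a $k$-vertex tree with $\Delta(T)\le\Delta$, where $\Delta\ge2$. We write $|G|$ for the order of a graph $G$, and $G\setminus U$ for $G$ with the vertices of $U$ removed. A graph is \emph{empty} if it has no vertices, and the graphs in the hypotheses of our results are non-empty. The notation $a\gg b$ means that $b$ is positive and sufficiently small in terms of $a$. Hierarchies of constants are read from left to right.

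The \emph{$x$-core} of $G$ is what remains after repeatedly deleting vertices of degree less than $x$. It contains every subgraph of minimum degree at least $x$, and if it is empty then $e(G)\le x|G|$. In particular, a $T$-free graph has $e(G)\le k|G|$, because $T$ embeds greedily into a non-empty $k$-core.

We use the following standard way of cutting up a tree.

\begin{fact}\label{fact:cut}
For an integer $s\ge1$, any tree with at least $s$ edges is a union of edge-disjoint subtrees $P_0,\dots,P_{N-1}$ such that $s\le e(P_j)\le3s$ for all $j$, and each $P_j$ with $j\ge1$ has exactly one vertex in $P_0\cup\dots\cup P_{j-1}$.
\end{fact}
\begin{proof}
We may assume that there are more than $3s$ edges. Root the tree and take a deepest vertex with at least $s$ edges below it. Each branch below this vertex has at most $s$ edges, so some of these branches form a subtree with between $s$ and $2s$ edges. Make this the last piece, and apply induction to the rest.
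\end{proof}

The following is the only result that we quote.

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an, \cite{KST}]\label{thm:KST}
For fixed $t$, an $m$-vertex graph with no copy of $K_{t,t}$ has $O(m^{2-1/t})$ edges.
\end{theorem}

We use it in the following form. It is important that the bound $ck/(2C)$ does not depend on $t$.

\begin{fact}\label{fact:KST}
Let $c,C^{-1},t^{-1}\gg k^{-1}$. If $|F|\le Ck$ and $e(F)\ge ck^2$, then at least $ck/(2C)$ vertices of $F$ lie in copies of $K_{t,t}$.
\end{fact}
\begin{proof}
Otherwise, deleting these vertices leaves a $K_{t,t}$-free graph with at least $ck^2/2$ edges, contrary to Theorem~\ref{thm:KST}.
\end{proof}

\subsection{Cut-density and accessibility}
Following \cite{CFS, hyper}, call a graph \emph{$q$-cut-dense} if there are at least $q|A||B|$ edges between $A$ and $B$ whenever $A,B$ partition its vertex set. We need one consequence of this property: any large set can be reached from anywhere in boundedly many steps, with many choices at each step.

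\begin{definition}
A set $Z\subseteq V(G)$ is \emph{$r$-accessible} in $G$ if there is a \emph{height function} $h:V(G)\to\{0,\dots,r\}$ such that every vertex outside $Z$ has at least $k/r$ neighbours of smaller height.
\end{definition}

\begin{lemma}\label{lem:accessible}
Let $q\gg r^{-1},k^{-1}$. In a $q$-cut-dense graph $Q$, every set $Z$ of at least $qk$ vertices is $r$-accessible.
\end{lemma}
\begin{proof}
Set $Z_0=Z$, and form $Z_{i+1}$ by adding to $Z_i$ all vertices with at least $q|Z_i|/2$ neighbours in $Z_i$. Let $a_i=|Q|-|Z_i|$. Counting the edges leaving $Z_i$ gives
\[
q|Z_i|a_i\le(a_i-a_{i+1})|Z_i|+a_i\,q|Z_i|/2,
\]
so $a_{i+1}\le(1-q/2)a_i$. Hence $a_{r-1}\le q|Q|/4$. Cut-density also gives $\delta(Q)\ge q(|Q|-1)\ge3q|Q|/4$, and so $Z_r=V(Q)$. Since $q|Z_i|/2\ge k/r$, we can take $h(v)=\min\{i:v\in Z_i\}$.
\end{proof}

\section{Stability analysis}
This section contains the proof of Theorem~\ref{thm:stability}. We first prove the embedding lemma. After that we treat separately the graphs of order much larger than $k$, which contain structure (ii), and those of order $O(k)$, which contain structure (i).

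\subsection{The embedding lemma}
To keep track of parity we use the \emph{double cover} $G^*$ of $G$. Its vertex set is $V(G)\times\{0,1\}$, and $(u,0)$ is joined to $(v,1)$ whenever $uv\in E(G)$. For disjoint sets $U,Y\subseteq V(G)$, let $G^*(U,Y)$ be the subgraph of $G^*$ induced by $Y\times\{0\}$ and $(V(G)\setminus U)\times\{1\}$. A copy of $K_{t,t}$ in $G^*(U,Y)$ corresponds to a copy of $K_{t,t}$ in $G\setminus U$ with parts $B_0,B_1$, where $B_0\subseteq Y$.

\begin{definition}
The set $Y$ is an \emph{$(r,t)$-target} for $U$ if the set of vertices lying in copies of $K_{t,t}$ in $G^*(U,Y)$ is $r$-accessible in $G^*$.
\end{definition}

Think of $U$ as the set of vertices used so far. Accessibility is measured in the whole of $G^*$, so the routes to a target may pass through $U$. The next lemma says that the embedding can continue for as long as we supply targets, and that about half of the vertices it takes can be made to lie in these targets.

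\begin{lemma}\label{lem:embedding}
Let $\Delta^{-1},\eps,r^{-1}\gg t^{-1}\gg k^{-1}$. Let $G$ be $T$-free, and for every $U\subseteq V(G)$ let a set $Y(U)\subseteq V(G)\setminus U$ be given. Then there are sets $\emptyset=U_0\subseteq\dots\subseteq U_m\subseteq V(G)$ such that:
\begin{enumerate}[(1)]
\item $|U_m|\le(1+\eps)k$, and $Y(U_m)$ is not an $(r,t)$-target for $U_m$.
\item For $j<m$, the set $S_j=U_{j+1}\setminus U_j$ has $|S_j|\le t$ and $|S_j\cap Y(U_j)|\ge(1/2-\eps)|S_j|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\eps<1/2$. Set $\lambda=\eps/2$, $M=\Delta^{r+1}$, and $s=\lfloor t/6\rfloor$. Cut $T$ into $P_0,\dots,P_{N-1}$ by Fact~\ref{fact:cut}, so that $N\le k/s$. Root each $P_j$ at the vertex $w_j$ which it shares with the earlier pieces, with $w_0$ arbitrary.

We process the pieces in order. Every processed vertex $x$ of $T$ is either \emph{pinned} to a vertex $f(x)$ of $G$, with $f$ injective, or \emph{floats} in a \emph{box}. The boxes are disjoint subsets of $V(G)$. A vertex of $G$ is \emph{free} if nothing is pinned to it. The \emph{surplus} of a box is its number of free vertices minus the number of tree vertices floating in it. A box created for $a\ge1$ floating vertices will consist of $a+\lceil\lambda a\rceil$ free vertices. Call a vertex of $G$ \emph{available} if it is free and is not in a box of surplus zero.

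We only pin vertices in two ways. A floating vertex may be pinned to a free vertex of its own box, which leaves the surplus unchanged. An unprocessed vertex may be pinned to an available vertex. Thus surpluses are never negative. A box $B$ of surplus zero contains at least $\lceil\lambda a\rceil\ge\lambda|B|/2$ pins. We will pin at most $M$ vertices for each piece, so the number of unavailable vertices is always at most
\begin{equation}\label{eq:unavailable}
\frac{2MN}{\lambda}\le\frac{2Mk}{\lambda s}<\frac kr.
\end{equation}

Let $U_j$ consist of the vertices of $G$ which carry a pin or lie in a box just before $P_j$ is processed. If $Y(U_j)$ is not an $(r,t)$-target for $U_j$, then stop and set $m=j$. Otherwise, let $Z$ be the set of vertices in copies of $K_{t,t}$ in $G^*(U_j,Y(U_j))$, and let $h$ be a height function for $Z$ in $G^*$. Take a proper colouring $c:V(P_j)\to\{0,1\}$ in which at least half of the vertices have colour $0$. For a pinned vertex $x$ of $P_j$, write $x^*=(f(x),c(x))$. Process $P_j$ in three stages.
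\begin{enumerate}[(a)]
\item If $j=0$, pin $w_j$ anywhere. If $w_j$ is floating, pin it in its own box.
\item Work downwards from $w_j$. Whenever $x$ is pinned and $x^*\notin Z$, pin each child $y$ of $x$ in $P_j$ to an available neighbour of $f(x)$, so that $h(y^*)<h(x^*)$. This is possible by \eqref{eq:unavailable}. Since heights decrease, only vertices within distance $r$ of $w_j$ get pinned, and there are at most $M$ of these.
\item Each remaining vertex of $P_j$ lies below exactly one pinned vertex $x$ with $x^*\in Z$. For each such $x$, take a copy of $K_{t,t}$ in $G\setminus U_j$ with parts $B_0\subseteq Y(U_j)$ and $B_1$, such that $f(x)\in B_{c(x)}$. For $i=0,1$, let the vertices of colour $i$ strictly below $x$ in $P_j$, if there are any, float in a new box. Choose this box inside $B_i$, avoiding all existing pins and boxes.
\end{enumerate}
At most $2M$ boxes are created, so the number of new vertices required for $P_j$ is at most
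\[
(1+\lambda)|P_j|+2M\le(1+\eps)e(P_j)\le t.
\]
As each $B_i$ has $t$ vertices outside $U_j$, there is always room for the boxes in (c). The same bound shows that $|S_j|\le(1+\eps)e(P_j)\le t$, and hence that $|U_{j+1}|\le(1+\eps)k$. The boxes of colour $0$ give
\[
|S_j\cap Y(U_j)|\ge|P_j|/2-M\ge(1-\eps)e(P_j)/2\ge(1/2-\eps)|S_j|.
\]

It remains to show that we do stop. If all the pieces are processed, pin every floating vertex in its own box, which is possible because no surplus is negative. Each edge of $T$ either was mapped to an edge of $G$ in (b), or has its ends in opposite parts of a complete bipartite graph from (c). So $f$ embeds $T$ into $G$, a contradiction.
\end{proof}

\subsection{Stability lemmas}
When $G$ is much larger than its cover, a greedy embedding which looks one step ahead already produces structure (ii).

\begin{lemma}\label{lem:large}
Let $\Delta^{-1},\alpha\gg\beta\gg k^{-1}$. Let $G$ be a $T$-free graph of order $n\ge500k/\beta$ with $e(G)\ge(1-\beta/2)kn/2$ and with a vertex cover $D$ of order at most $10k$. Then $G$ has a subgraph as in Theorem~\ref{thm:stability}~(ii).
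\end{lemma}
\begin{proof}
Delete the edges inside $D$. Then repeatedly delete vertices of $D$ with degree less than $7k$, and vertices outside $D$ with degree less than $(1-\beta)k/2$. We lose at most $50k^2+70k^2+(1-\beta)kn/2<e(G)$ edges. What remains is a non-empty bipartite graph with parts $A\subseteq D$ and $B$, having $\delta(A)\ge7k$ and $\delta(B)\ge(1-\beta)k/2$. We work in this graph.

Root $T$ in its smaller colour class, and embed the root into $A$. For as long as possible, choose an unembedded child of a vertex embedded in $A$, and embed it together with all of its own children. Since $G$ is $T$-free, this gets stuck at some $x\in A$. Let $X_0$ be the set of used vertices of $A$, and let $Y$ be the set of unused neighbours of $x$. Then $|X_0|\le k/2$ and $|Y|\ge6k$.

As we are stuck, each $y\in Y$ has fewer than $\Delta$ neighbours outside $X_0$, and so at least $k/2-\beta k$ neighbours in $X_0$. Thus at most $\beta k|Y|$ edges are missing between $X_0$ and $Y$. Form $X$ by removing from $X_0$ the at most $\beta k/\alpha$ vertices with more than $\alpha|Y|$ non-neighbours in $Y$. The graph between $X$ and $Y$ has $\delta(X)\ge(1-\alpha)|Y|$ and $\delta(Y)\ge k/2-\beta k-\beta k/\alpha\ge(1-\alpha)k/2$.
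\end{proof}

We turn to graphs of order $O(k)$. Among these, the bipartite ones are never close to extremal.

\begin{lemma}\label{lem:bipartite}
Let $C\ge1$ and $\Delta^{-1},C^{-1}\gg\eps\gg k^{-1}$. A $T$-free bipartite graph of order $n\le Ck$ has at most $(1-2\eps)kn/2$ edges.
\end{lemma}
\begin{proof}
Let the parts be $A,B$ with $|A|\le|B|$, and let the colour classes of $T$ have orders $k_1\le k_2$. Give each vertex of $A$ weight $k_2$ and each vertex of $B$ weight $k_1$. The total weight is at most $kn/2$. A non-empty subgraph in which every vertex has degree at least its weight would contain $T$, by the greedy algorithm. So we can delete all the vertices one by one, each having degree less than its weight when it is deleted.

The last $p=\min(n,k_1)$ vertices have total weight at least $pk_1$, but span at most $pk_1/2$ edges. Hence the graph has at most $kn/2-pk_1/2$ edges. Finally, $k_1\ge(k-1)/\Delta\ge k/(2\Delta)$ and $p\ge n/(2\Delta C)$, so $pk_1\ge2\eps kn$.
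\end{proof}

Because of this, a suitable minimal subgraph has a cut-dense double cover.

\begin{lemma}\label{lem:minimal}
Let $C\ge1$ and $\Delta^{-1},C^{-1}\gg\eps\gg q\gg k^{-1}$. Every $T$-free graph $G$ with $|G|\le Ck$ and $e(G)\ge(1-\eps)k|G|/2$ has a non-empty subgraph $H$ such that
\begin{equation}\label{eq:H}
(1-2\eps)k|H|/2\le e(H)\le k|H|/2,\qquad\delta(H)\ge k/3,\qquad H^*\text{ is $q$-cut-dense.}
\end{equation}
\end{lemma}
\begin{proof}
Let $g(x)=(1-2\eps)kx/2+2qx^2$, so that $g(x)\le(1-\eps)kx/2$ for $0\le x\le Ck$. Let $H$ be a minimal non-empty subgraph of $G$ with $e(H)\ge g(|H|)$, and put $n=|H|$. Deleting an edge shows that $e(H)\le g(n)+1\le kn/2$. Deleting a vertex shows that $\delta(H)\ge g(n)-g(n-1)\ge k/3$.

Partition $V(H^*)$ into non-empty sets $A,B$. For $i=0,1,2$, let $V_i$ be the set of vertices of $H$ with exactly $i$ copies in $A$, and let $n_i=|V_i|$. Note that $n_0,n_2<n$. Split $V_1$ in two according to which copy is in $A$, and let $F$ be the bipartite subgraph of $H$ between these two sets. Every edge of $H$ outside $H[V_0]\cup H[V_2]\cup F$ has a copy in $H^*$ joining $A$ to $B$. By minimality, and by Lemma~\ref{lem:bipartite} applied to $F$,
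\begin{align*}
e_{H^*}(A,B)&\ge g(n)-g(n_0)-g(n_2)-(1-2\eps)kn_1/2\\
&=2q(n^2-n_0^2-n_2^2)\ge q(n_1+2n_2)(n_1+2n_0)=q|A||B|.\qedhere
\end{align*}
\end{proof}

The next lemma is where we apply Lemma~\ref{lem:embedding}. The idea is that the embedding can only stop once the vertices it has taken cover almost all the edges. After $u$ vertices have been taken, half of the next ones can be chosen with remaining degree at most about $k-u$, while the others have remaining degree at most $n-u$. So at most about $\int_0^k(\frac{n+k}2-u)\,du=kn/2$ edges get covered. Unless $n$ is close to $k$, the first steps do noticeably better than this estimate.

\begin{lemma}\label{lem:dense}
Let $\beta\le1\le C$ and $\Delta^{-1},\beta,C^{-1}\gg\eps\gg q\gg k^{-1}$. If $H$ is a $T$-free graph of order $n\le Ck$ satisfying \eqref{eq:H}, then $n\le(1+\beta)k$.
\end{lemma}
\begin{proof}
Suppose that $n>(1+\beta)k$. Choose $\gamma,r,t$ with $\beta,C^{-1}\gg\gamma\gg\eps$ and $q\gg r^{-1}\gg t^{-1}\gg k^{-1}$.

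For $U\subseteq V(H)$, let $H_U$ be the $\eps k$-core of $H\setminus U$. If $H_U$ is empty, put $Y(U)=\emptyset$. Otherwise let $Y(U)$ consist of $\lceil\eps k\rceil$ vertices of $H_U$ whose degrees in $H_U$ are smallest. In the latter case $H^*(U,Y(U))$ has at most $2Ck$ vertices and at least $\eps^2k^2$ edges. By Fact~\ref{fact:KST}, at least $qk$ of its vertices lie in copies of $K_{t,t}$, so by Lemma~\ref{lem:accessible}, $Y(U)$ is an $(r,t)$-target for $U$.

Take the sets $U_j,S_j$ given by Lemma~\ref{lem:embedding}, and write $H_j=H_{U_j}$, $Y_j=Y(U_j)$, and $u_j=|U_j|$. By the previous paragraph, $H_m$ is empty. Since $\delta(H)\ge k/3$, we have $H_j=H\setminus U_j$ whenever $u_j\le k/4$. In particular $H_0=H$ and $u_m>k/4$. We claim that
\begin{equation}\label{eq:low}
d_{H_j}(y)\le(1+4\eps)k-u_j\qquad\text{for all }y\in Y_j.
\end{equation}
If this fails for some $y$, then $y$ and all vertices of $H_j\setminus Y_j$ have degree greater than $(1+4\eps)k-u_j$ in $H_j$. Delete the at most $(1+3\eps)k-u_j$ vertices of $Y_j\cup(U_m\setminus U_j)$ from $H_j$. This leaves a non-empty subgraph of $H\setminus U_m$ with minimum degree at least $\eps k$, which is impossible as $H_m$ is empty.

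For $j<m$, let $e_j$ be the number of edges of $H_j$ meeting $S_j$. At least $(1/2-\eps)|S_j|$ vertices of $S_j$ lie in $Y_j$, and all degrees in $H_j$ are at most $n-u_j$. So \eqref{eq:low} gives
\begin{equation}\label{eq:step}
e_j\le\Big(\big(\tfrac12-\eps\big)(1+4\eps)k+\big(\tfrac12+\eps\big)n-u_j\Big)|S_j|\le a_j|S_j|,\qquad\text{where }a_j=\frac{n+k}2+2\eps n-u_j.
\end{equation}
Since $u_{j+1}-u_j=|S_j|\le t$ and $u_m\le(1+\eps)k$, we have
\[
\sum_{j<m}a_j|S_j|\le\int_0^{(1+\eps)k}\Big(\frac{n+k}2+2\eps n+t-u\Big)\,du\le\frac{kn}2+3\eps kn.
\]
On the other hand, $H_{j+1}$ is the $\eps k$-core of $H_j\setminus S_j$. Passing to cores loses at most $\eps kn$ edges over all $j$, since each vertex is deleted at most once. Therefore $\sum_je_j\ge e(H)-\eps kn\ge kn/2-2\eps kn$. Thus the numbers $\sigma_j=a_j|S_j|-e_j$ are non-negative and satisfy
\begin{equation}\label{eq:saving}
\sum_{j<m}\sigma_j\le5\eps kn\le5\eps Ck^2.
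\end{equation}
We contradict this by looking at the first steps.

Suppose first that at least $\gamma k$ vertices of $H$ have degree at most $(1-\gamma)k$. Consider the indices $j$ with $u_j<\gamma k/2$. For these, $H_j=H\setminus U_j$ still has at least $\lceil\eps k\rceil$ such vertices. So the vertices of $Y_j$ have degree at most $(1-\gamma)k\le k-u_j-\gamma k/2$ in $H_j$. Using this in place of \eqref{eq:low} in \eqref{eq:step} gives $\sigma_j\ge(1/2-\eps)(\gamma k/2)|S_j|$. These sets $S_j$ have total size at least $\gamma k/2$, so $\sum_j\sigma_j\ge\gamma^2k^2/10$, contradicting \eqref{eq:saving}.

Suppose now that fewer than $\gamma k$ vertices have degree at most $(1-\gamma)k$. Since $H$ has average degree at most $k$,
\[
\sum_v\max(d_H(v)-k,0)\le\sum_v\max(k-d_H(v),0)\le\gamma k^2+\gamma kn\le2\gamma Ck^2.
\]
Consider the indices $j$ with $u_j<\beta k/4$, and let $W$ be the union of the corresponding sets $S_j$. Then $|W|\ge\beta k/4$. For these indices $a_j\ge k+\beta k/4$, whereas the sum of the $e_j$ is at most $\sum_{v\in W}d_H(v)\le k|W|+2\gamma Ck^2$. So $\sum_j\sigma_j\ge\beta^2k^2/16-2\gamma Ck^2$, again contradicting \eqref{eq:saving}.
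\end{proof}

The stability theorem follows by putting these lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose $\beta,q$ with $\Delta^{-1},\alpha\gg\beta\gg\eps\gg q\gg k^{-1}$, and set $C=500/\beta$. If $|G|\ge Ck$, then Lemma~\ref{lem:large} gives (ii). Otherwise Lemmas~\ref{lem:minimal} and~\ref{lem:dense} give a subgraph $H$ with $|H|\le(1+\beta)k$ and average degree at least $(1-\beta)k$. The positive numbers $|H|-d_H(v)$ sum to at most $4\beta k^2$, so at most $2\sqrt\beta k$ of them exceed $2\sqrt\beta k$. Deleting the corresponding vertices leaves a graph of minimum degree at least $|H|-4\sqrt\beta k\ge(1-\alpha)k$, which satisfies (i).
\end{proof}

\section{Hyperstability with optimal bounds}\label{sec:hyper}
We now prove Theorem~\ref{thm:hyper}. Of the previous section we need only Lemma~\ref{lem:embedding}. A \emph{$q$-spot} is a $q$-cut-dense graph with at most $2k$ vertices and at least $qk^2$ edges.

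The first step is the known fact that $T$ is easy to find in graphs without spots. In~\cite{hyper} this is done with the Friedman-Pippenger Theorem~\cite{FP}. We give a direct argument, close in spirit to the embeddings into nowhere dense graphs in~\cite{HKPSSS}.

\begin{lemma}\label{lem:spot}
Let $\Delta^{-1},\eps\gg q\gg k^{-1}$. Every $T$-free graph $G$ with $\delta(G)\ge\eps k$ contains a $q$-spot.
\end{lemma}
\begin{proof}
We may assume $\eps\le1$. Put $b=\eps k/(5\Delta)$. Say that a vertex is \emph{crowded} by a set $U$ if it has at least $\eps k/2$ neighbours in $U$. We claim that some set of at most $k$ vertices crowds more than $b$ vertices.

Suppose not. Root $T$, embed the root anywhere, and continue one vertex at a time, with ``crowded'' referring to the current image $U$. Call a used vertex \emph{open} if its preimage has an unembedded child. At each step choose an open vertex $v$, crowded if possible, and embed a child on an unused, uncrowded neighbour of $v$.

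We check that such a neighbour exists. Crowded vertices stay crowded, so at most $\Delta b$ steps are ever made at crowded vertices. The vertex $v$ was uncrowded just after it was used. If it has since become crowded, then all steps after that moment were made at crowded vertices. So $v$ has at most $\eps k/2+1+\Delta b$ used neighbours and at most $b$ crowded ones, which is fewer than $\eps k$ in total. Hence all of $T$ gets embedded, and this contradiction proves the claim.

The set from the claim, together with $\lceil b\rceil$ vertices that it crowds, spans a graph with at most $2k$ vertices and at least $\eps^2k^2/(20\Delta)$ edges. So this graph has a minimal non-empty subgraph $Q$ with $e(Q)\ge\sqrt q\,k|Q|+q|Q|^2$. By minimality, every partition $A,B$ of $V(Q)$ has $e_Q(A,B)\ge q(|Q|^2-|A|^2-|B|^2)=2q|A||B|$. Also $|Q|\ge e(Q)/|Q|\ge\sqrt q\,k$, and so $e(Q)\ge qk^2$.
\end{proof}

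The next lemma finds a group of spots which is almost separated from the other spots, and almost covered by a small set. It replaces the clumping argument of~\cite{hyper}. Like that argument it uses an infection process, but here the set $U$ from Lemma~\ref{lem:embedding} bounds the number of rounds.

\begin{lemma}\label{lem:separate}
Let $\Delta^{-1},\eps,q\gg\eta\gg k^{-1}$. Let $\mathcal F$ be a non-empty family of $q$-spots whose union $G$ is $T$-free. Then there are a non-empty $\mathcal A\subseteq\mathcal F$ and a set $U$ with $|U|\le(1+\eps)k$ such that every $Q\in\mathcal A$ has $e(Q\setminus U)<4\eta k^2$ and has fewer than $\eta k$ vertices in $\bigcup(\mathcal F\setminus\mathcal A)$.
\end{lemma}
\begin{proof}
We may assume $\eps\le1$. Choose $\eta\gg r_0^{-1}\gg r^{-1}\gg t^{-1}\gg k^{-1}$. Apply Lemma~\ref{lem:embedding} with $Y(U)=V(G)\setminus U$ for all $U$, and from now on let $U=U_m$. Let $Z$ be the set of vertices lying in copies of $K_{t,t}$ in $G\setminus U$. Then $Z$ is not $r$-accessible in $G$. Indeed, a height function for $Z$ would give one for $Z\times\{0,1\}$ in $G^*$, making $Y(U)$ a target. By Fact~\ref{fact:KST}, every $Q\in\mathcal F$ with fewer than $\eta k$ vertices in $Z$ satisfies
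\begin{equation}\label{eq:dead}
e(Q\setminus U)<4\eta k^2,\qquad\text{and hence}\qquad|V(Q)\cap U|\ge\frac{(q-4\eta)k^2}{2k}\ge2\eta k.
\end{equation}

Set $Z_0=Z$. Given $Z_i$, let $\mathcal F_i$ be the family of spots in $\mathcal F$ with at least $\eta k$ vertices in $Z_i$, and form $Z_{i+1}$ by adding all their vertices to $Z_i$. Let $\ell$ be the first index with $Z_{\ell+1}=Z_\ell$. If $i+2\le\ell$, then some spot is contained in $Z_{i+2}$ but not in $Z_{i+1}$. This spot has fewer than $\eta k$ vertices in $Z_i\supseteq Z$. So by \eqref{eq:dead}, the set $Z_{i+2}\setminus Z_i$ contains at least $\eta k$ vertices of $U$. Since $|U|\le2k$, it follows that $\ell\le5/\eta$.

Suppose that $Z_\ell=V(G)$. For each $i<\ell$ and $Q\in\mathcal F_i$, Lemma~\ref{lem:accessible} (with $\eta$ in place of $q$) shows that $Z_i\cap V(Q)$ is $r_0$-accessible in $Q$, with a height function $h_{i,Q}$. Define $h=0$ on $Z$, and
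\[
h(v)=ir_0+\min\{h_{i,Q}(v):Q\in\mathcal F_i,\ v\in V(Q)\}\qquad\text{for }v\in Z_{i+1}\setminus Z_i.
\]
For such a vertex $v$ we have $ir_0<h(v)\le(i+1)r_0\le r$. In a spot $Q$ attaining the minimum, $v$ has at least $k/r_0$ neighbours $w$ with $h_{i,Q}(w)<h_{i,Q}(v)$. Each of them has $h(w)\le ir_0+h_{i,Q}(w)<h(v)$, whether or not it lies in $Z_i$. So $Z$ is $r$-accessible in $G$, a contradiction.

Therefore the family $\mathcal A$ of spots in $\mathcal F$ not contained in $Z_\ell$ is non-empty. As $Z_{\ell+1}=Z_\ell$, each of them has fewer than $\eta k$ vertices in $Z_\ell$. The set $Z_\ell$ contains $Z$ and all the spots of $\mathcal F\setminus\mathcal A$, so the lemma follows from \eqref{eq:dead}.
\end{proof}

To finish, we split off such groups one after another.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Choose $\Delta^{-1},\eps\gg q\gg\eta\gg k^{-1}$, and let $\mathcal F$ be a maximal family of edge-disjoint $q$-spots in $G$. Since $e(G)\le kn$, we have $|\mathcal F|\le n/(qk)$. By Lemma~\ref{lem:spot}, the graph formed by the edges outside these spots has an empty $(\eps k/2)$-core. So there are at most $\eps kn/2$ such edges, and we delete them.

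If $\mathcal F$ is non-empty, take $\mathcal A$ and $U$ from Lemma~\ref{lem:separate}. From each $Q\in\mathcal A$, delete the edges which avoid $U$ and the edges which meet a spot of $\mathcal F\setminus\mathcal A$. This removes at most $4\eta k^2+\eta k\cdot2k=6\eta k^2$ edges from $Q$. The surviving edges of $\bigcup\mathcal A$ are covered by $U$, and share no vertex with the other spots. Repeat with $\mathcal F\setminus\mathcal A$ in place of $\mathcal F$ until no spots are left.

In the final graph, the edges of any one component all come from the same round, so they are covered by at most $(1+\eps)k$ vertices. The number of deleted edges is at most $\eps kn/2+6\eta k^2\cdot n/(qk)\le\eps kn$.
\end{proof}

\end{document}
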